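\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\crit}{\mathrm{c}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Monotonicity of the random loop model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the random loop model on the regular tree with $d\geq40$
offspring per vertex is monotone in the inverse temperature $\beta$. For any
mixture of crosses and double bars and any $\beta<\beta'$, there is a coupling
in which the loop of the root at $\beta'$ either is infinite or visits every
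vertex that is visited at $\beta$. The probability of an infinite loop is
analytic, with positive derivative, on all of $[\beta_\crit,\infty)$. Earlier
monotonicity results, due to Hammond and to Bj\"ornberg and Ueltschi, concern a
window of width $2d^{-2}$. We also prove that the expansion of $\beta_\crit$ in
powers of $1/d$ converges to $\beta_\crit$.
\end{abstract}

\maketitle

\section{Introduction}

Random loop models give probabilistic representations of quantum spin systems.
They go back to the interchange process of Harris \cite{Har}, and to the work of
T\'oth \cite{Toth} and of Aizenman and Nachtergaele \cite{AN} on the Heisenberg
ferromagnet and antiferromagnet. We study the family introduced by Ueltschi
\cite{Uel}, which contains both representations, in the case where loops carry
no weight. These models resemble percolation, with one basic difference. A new
link may cut a loop in two, so it is not clear that loops grow when links become
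more frequent. Our aim is to show that on trees of large degree they do.

Let $T=(V,E)$ be an infinite tree of bounded degree with root $\rho$, and let
$\beta>0$ and $u\in[0,1]$. The edges carry independent Poisson processes of
\emph{links} on the circle $\RR/\beta\ZZ$, consisting of \emph{crosses} with
intensity $u$ and \emph{double bars} with intensity $1-u$. A trajectory in
$V\times\RR/\beta\ZZ$ moves along the circle of a vertex until it meets a link on
an incident edge, and then jumps over that edge. It keeps its direction at a
cross and reverses it at a double bar. The resulting paths are the \emph{loops}.
We write $\sigma(\beta)$ for the probability that the loop of $(\rho,0)$ visits
infinitely many vertices, and we define its \emph{trace} by
\[
\Gamma=\begin{cases}
\text{the set of vertices visited by the loop of $(\rho,0)$}
  &\text{if this set is finite,}\\
V&\text{otherwise.}
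\end{cases}
\]

Let $T$ be the $d$-ary tree, in which every vertex has $d$ children. For $u=1$,
infinite loops were found by Angel \cite{Ang} for $\beta$ in a bounded interval
and by Hammond \cite{Ham1} for large $\beta$. For general $u$, Bj\"ornberg and
Ueltschi \cite[Theorem~1.1]{BU} considered $\beta\leq d^{-1}+Ad^{-2}$ with
$d\geq d_0(A)$. They showed that in this range $\sigma$ becomes positive at
\begin{equation}\label{eq:BU}
\beta_\crit=\frac1d+\frac{1-u(1-u)-\frac16(1-u)^2}{d^2}+o(d^{-2}).
\end{equation}
Hammond and Hegde \cite{HH} proved that $\sigma(\beta)>0$ for all
$\beta>\beta_\crit$ when $d\geq56$. Betz, Ehlert, Lees and Roth \cite{BELR}
lowered this to $d\geq16$. They also obtained a single transition within
$(0,d^{-1/2})$ for $d\geq3$, and extended \eqref{eq:BU} to an asymptotic
expansion to all orders.

These results describe the set where $\sigma$ is positive. Monotonicity of
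$\sigma$ is known on the window $[d^{-1},d^{-1}+2d^{-2}]$ for large $d$, by an
argument of Hammond \cite{Ham2} that was adapted to $u<1$ in
\cite[Proposition~3.1]{BU}; it is used for $d\geq26$ in \cite{HH}. We are not
aware of an earlier proof of monotonicity beyond this window, even for $u=1$. We
prove it for all $\beta$, and for the law of the trace as a whole.

\begin{theorem}\label{thm:main}
Let $T$ be the $d$-ary tree with $d\geq40$, and let $u\in[0,1]$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For all $0<\beta<\beta'$, the corresponding traces can be coupled so that
$\Gamma\subseteq\Gamma'$.
\item There is $\beta_\crit=\beta_\crit(u,d)\in(0,\infty)$ such that
$\sigma(\beta)=0$ for $\beta\leq\beta_\crit$. The restriction of $\sigma$ to
$[\beta_\crit,\infty)$ is real-analytic and has a strictly positive derivative
at every point, including $\beta_\crit$.
\item There are coefficients $\alpha_k(u)$, independent of $d$, such that
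\[
\beta_\crit(u,d)=\sum_{k\geq0}\frac{\alpha_k(u)}{d^{k+1}},
\]
where the series converges absolutely.
\end{enumerate}
\end{theorem}

By (a), the probability that the loop reaches generation $m$ and the probability
that it visits at least $n$ vertices are non-decreasing on $(0,\infty)$, for all
$m$ and $n$. By (b), the transition is continuous and $\sigma$ vanishes linearly
at $\beta_\crit$. The coefficients in (c) are necessarily those of \eqref{eq:BU}
and \cite{BELR}; the new statement is that their series converges and equals
$\beta_\crit$. Part (a) does not depend on the symmetry of the tree.

\begin{theorem}\label{thm:irr}
There is $d_0$ such that Theorem~\ref{thm:main}(a) holds for all $u\in[0,1]$ on
every tree whose vertices have between $d$ and $\frac32d$ children, where
$d\geq d_0$.
\end{theorem}

The theorems follow from Propositions~\ref{prop:small}, \ref{prop:crit}
and~\ref{prop:large}. For $\beta\leq\frac5{2d}$ we use renewal at edges with a
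single link. This idea is due to Angel \cite{Ang}, and we take the decomposition
into clusters of multiple edges from \cite{BELR}. We observe that the terms of
this decomposition can be grouped so that each group increases with $\beta$.
This replaces the analysis of pivotal links in \cite{Ham2}.

For large $\beta$ the difficulty is different. If $u<1$, short loops closed by
double bars keep a positive probability as $\beta\to\infty$, and the derivative
of $\sigma$ is what remains after an almost exact cancellation. We isolate this
cancellation by noting that a loop is insensitive to $\beta$ unless it visits
every height. The other loops are controlled by cutting them at the links that
they use twice. The pieces are bounded by closed random walks, and they are
summed with a tree-graph bound of the kind used in cluster expansions (see
e.g.\ \cite{Uel2}).

We expect Theorem~\ref{thm:main} to hold for all $d\geq2$, but we have not
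proved this. For $d<40$ we obtain monotonicity only on the interval of
Proposition~\ref{prop:small}, which contains $(0,d^{-1}+2d^{-2}]$ as soon as
$d\geq4$.

\section{The critical parameter}

From now on every vertex of $T$ has at least $d\geq2$ and at most $\Delta$
children. We take $\Delta=d$ in the setting of Theorem~\ref{thm:main} and
$\Delta=\frac32d$ in that of Theorem~\ref{thm:irr}. Put
\[
\cI=\{\beta>0:\beta(1+\beta)^{\Delta-1}\leq1\},\qquad \beta_1=\frac5{2d}.
\]
In both settings $\beta_1e^{\Delta\beta_1}<1$, so $\beta_1$ is an interior point
of the interval $\cI$. We say that $\Gamma$ is \emph{stochastically increasing}
on an interval if $\beta\mapsto\EE_\beta f(\Gamma)$ is non-decreasing there for
every bounded $f$ that is increasing under inclusion.

\begin{proposition}\label{prop:small}
For all $\Delta\geq d\geq2$ and $u\in[0,1]$, the trace $\Gamma$ is
stochastically increasing on $\cI$.
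\end{proposition}

\begin{proposition}\label{prop:crit}
Let $T$ be the $d$-ary tree with $d\geq40$. There is $\beta_\crit\in(0,\beta_1)$
such that $\sigma=0$ on $(0,\beta_\crit]$, and the restriction of $\sigma$ to
$[\beta_\crit,\beta_1]$ is real-analytic with $\sigma'>0$. This $\beta_\crit$
satisfies Theorem~\ref{thm:main}(c).
\end{proposition}

\subsection{Preliminaries}

Write $p_n=e^{-\beta}\beta^n/n!$ and $p_{\leq1}=p_0+p_1$. Call an edge
\emph{multiple} if it has at least two links, and let $C$ be the component of
$\rho$ formed by the multiple edges. For $\beta\in\cI$ we have $\beta\leq1$ and
$\beta+(\Delta-1)\beta^2\leq1$, whence
\begin{equation}\label{eq:subcrit}
\Delta\beta^2\leq1 .
\end{equation}
An edge is multiple with probability at most $\beta^2/2$. So $C$ is dominated by
a subcritical branching process, and the numbers of its edges and of its links
have exponential tails.

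The \emph{pattern} of $C$ is the subtree $C$ together with the numbers $n_e$ of
links on its edges. A given pattern $S$ has probability
\begin{equation}\label{eq:wS}
w_S(\beta)=p_{\leq1}^{|\partial S|}\prod_{e\in S}p_{n_e},
\end{equation}
where $\partial S$ is the set of edges leaving $S$. Given $S$, the types of the
links in $C$ and their heights divided by $\beta$ have a law that does not
depend on $\beta$.

Let $\gamma_C$ be the loop of $(\rho,0)$ when only the links in $C$ are kept, and
let $\ell_x$ be the fraction of the circle of $x$ that it covers. A vertex
$y\notin C$ with parent $x\in C$ is an \emph{exit} if the edge $xy$ has a link,
necessarily unique, at a height $t_y$ with $(x,t_y)\in\gamma_C$. Given $C$ and
its links, these vertices $y$ are exits independently, with probabilities
\begin{equation}\label{eq:exit}
\ell_x\,\frac{\beta}{1+\beta}.
\end{equation}
For an exit $y$, let $\Gamma_y$ be the trace of the loop of $(y,t_y)$ in the
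subtree $T_y$ formed by $y$ and its descendants. By rotation invariance, the
$\Gamma_y$ are conditionally independent, and each has the law of the trace for
the rooted tree $T_y$. The next lemma is the renewal property of
\cite{Ang,BELR}.

\begin{lemma}\label{lem:renewal}
Suppose that $C$ is finite. Then $\Gamma$ is finite if and only if $\Gamma_y$ is
finite for all exits $y$. In that case $\Gamma$ is the union of these sets and
the set of vertices visited by $\gamma_C$.
\end{lemma}

\begin{proof}
The trajectory from $(\rho,0)$ follows $\gamma_C$ until it meets the link of an
exit $y$. It then follows the loop of $(y,t_y)$ in $T_y$, and it can leave $T_y$
only through the same link. If that loop is infinite, the trajectory never
returns. If it is finite, the trajectory goes around it once, reaches the link
from the other side, and resumes $\gamma_C$ in the original direction.
\end{proof}

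\subsection{Monotonicity for small $\beta$}

For $1\leq j\leq k\leq\Delta$ let
\[
h_{k,j}(\beta)=e^{-k\beta}\sum_{i=j}^k\binom ki\beta^i .
\]
If $\rho$ has $k$ children, this is the probability that $C=\{\rho\}$ and that
there are at least $j$ exits.

\begin{lemma}\label{lem:terms}
The functions $h_{k,j}$, and the functions $w_S$ for which $S$ has at least one
edge, have positive derivatives in the interior of $\cI$.
\end{lemma}

\begin{proof}
If $S$ has $n\geq1$ edges, then
$|\partial S|\leq\Delta+(\Delta-1)n\leq(2\Delta-1)n$. By \eqref{eq:wS} and
\eqref{eq:subcrit},
\[
\beta(\log w_S)'=\sum_{e\in S}(n_e-\beta)-|\partial S|\frac{\beta^2}{1+\beta}
\geq n\,\frac{2+\beta-2\Delta\beta^2}{1+\beta}>0 .
\]
Next, $\beta(\log h_{k,j})'+k\beta$ is the mean of $i\in\{j,\dots,k\}$ under the
weights $\binom ki\beta^i$. It is smallest for $j=1$, so
\[
\beta(\log h_{k,j})'\geq\frac{k\beta(1+\beta)^{k-1}}{(1+\beta)^k-1}-k\beta
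=k\beta\,\frac{1-\beta(1+\beta)^{k-1}}{(1+\beta)^k-1}>0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Let $\Gamma^m=\Gamma$ if $\Gamma$ lies in generations $0,\dots,m-1$, and
$\Gamma^m=V$ otherwise. Since $\Gamma^m=\Gamma$ for all large $m$, it suffices to
show that each $\Gamma^m$ is stochastically increasing on $\cI$. We use induction
on $m$, for all trees with the given degree bounds at once. The variable
$\Gamma^0$ is constant.

Let $m\geq1$ and let $f$ be bounded and increasing. We may assume that
$f(\{\rho\})=0$, so that $f\geq0$. We have
\begin{equation}\label{eq:sumS}
\EE_\beta f(\Gamma^m)=\sum_Sw_S(\beta)\,\EE_\beta[f(\Gamma^m)\mid S].
\end{equation}
Fix $C$ and its rescaled links. By Lemma~\ref{lem:renewal}, $\Gamma^m$ is an
increasing function of the exit indicators and of the independent variables
$\Gamma_y^{m-1}$. These are stochastically increasing, by \eqref{eq:exit} and
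the induction hypothesis. So each conditional expectation in \eqref{eq:sumS} is
non-negative and non-decreasing in $\beta$. By Lemma~\ref{lem:terms}, every term
with $S\neq\{\rho\}$ is non-decreasing.

It remains to treat $S=\{\rho\}$. Let $k$ be the number of children of $\rho$.
Let $f_i(\beta)$ be the expectation of $f(\Gamma^m)$ given that $C=\{\rho\}$ and
that there are exactly $i$ exits. The exits then form a uniform $i$-subset of the
children. Thus $f_0=0$, and $f_i(\beta)$ is non-decreasing in both $i$ and
$\beta$. For $\beta<\beta'$ in $\cI$, Lemma~\ref{lem:terms} gives
\begin{align*}
\sum_{i=1}^k\binom ki\beta^ie^{-k\beta}f_i(\beta)
&=\sum_{j=1}^kh_{k,j}(\beta)\bigl(f_j(\beta)-f_{j-1}(\beta)\bigr)\\
&\leq\sum_{j=1}^kh_{k,j}(\beta')\bigl(f_j(\beta)-f_{j-1}(\beta)\bigr)
=\sum_{i=1}^k\binom ki(\beta')^ie^{-k\beta'}f_i(\beta).
\end{align*}
Replacing $f_i(\beta)$ by $f_i(\beta')$ can only increase the last sum. So this
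term of \eqref{eq:sumS} is non-decreasing too.
\end{proof}

\subsection{The transition and its expansion}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Let $Z$ be the number of exits and $\mu=\EE_\beta Z$. Iterating
Lemma~\ref{lem:renewal} shows that $\sigma$ is the survival probability of a
Galton--Watson process with offspring $Z$. Define
\[
\Psi(\beta,s)=\sum_{j\geq1}\PP_\beta(Z\geq j)(1-s)^{j-1},
\]
so that $s\Psi(\beta,s)=1-\EE_\beta(1-s)^Z$ and $\Psi(\beta,0)=\mu$. As
$\PP_\beta(Z=0)>0$, we have $\sigma=0$ if $\mu\leq1$. If $\mu\geq1$, then
$\sigma$ is the unique $s\in[0,1]$ with $\Psi(\beta,s)=1$.

The function $\Psi$ is analytic near each point of $(0,\beta_1]\times[0,1]$.
Indeed, suppose that $C\cup\partial C$ has $n$ edges and $n'$ links. Replacing
$\beta$ by $t\beta$ multiplies the probability of this outcome by
$t^{n'}e^{-(t-1)\beta n}$, and $n$, $n'$ and $Z$ have exponential tails.

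We have $\partial_s\Psi\leq-\PP_\beta(Z\geq2)<0$. Moreover,
\[
\PP_\beta(Z\geq j)=h_{d,j}(\beta)
+\sum_{S\neq\{\rho\}}w_S(\beta)\,\PP_\beta(Z\geq j\mid S),
\]
and all terms are non-decreasing by \eqref{eq:exit} and Lemma~\ref{lem:terms}.
Hence $\partial_\beta\Psi\geq h_{d,1}'>0$, and in particular $\mu$ is strictly
increasing. The bounds
\[
d\beta e^{-\beta-d\beta^2/2}\leq dp_1p_{\leq1}^{d-1}\leq\mu
\leq\frac{d\beta}{1-d\beta^2/2}
\]
show that $\mu<1$ for small $\beta$ and $\mu>1$ at $\beta_1$. Let $\beta_\crit$
be the unique point of $(0,\beta_1)$ where $\mu=1$. By the implicit function
theorem, $\sigma$ is analytic on $[\beta_\crit,\beta_1]$, with
$\sigma'=-\partial_\beta\Psi/\partial_s\Psi>0$.

We turn to the expansion. The shape of $C$ is a finite plane tree $\tau$. If
$\tau$ has $n$ edges and the vertex $x$ has $k_x$ children in $\tau$, then $\tau$
has $\prod_x\binom d{k_x}$ order-preserving embeddings in $T$, each with
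$(d-1)(n+1)+1$ boundary edges. With $Q=p_{\leq1}^{d-1}$ we obtain
\begin{equation}\label{eq:mu}
\mu=p_1Q\sum_\tau Q^{n}\prod_{x\in\tau}\binom d{k_x}
\sum_{v\in\tau}(d-k_v)\sum_{(n_e)}\EE[\ell_v\mid\tau,(n_e)]
\prod_{e\in\tau}p_{n_e},
\end{equation}
where all $n_e\geq2$. The conditional expectations lie in $[0,1]$ and depend on
neither $d$ nor $\beta$.

Substitute $d=1/\eps$ and $\beta=a\eps$, and let $a$ and $\eps$ be complex with
$|a-1|\leq\frac14$ and $|\eps|\leq\frac1{40}$. Then $|\beta|\leq\frac1{32}$. The
function $\log Q=(\eps^{-1}-1)(\log(1+\beta)-\beta)$ is analytic, also at
$\eps=0$, and
\[
|\log Q|\leq\frac{(1+|\eps|)|a|^2|\eps|}{2(1-|\beta|)}<0.021,\qquad
\frac{|Q|}{|\eps|}\sum_{j\geq2}|p_j|
\leq\tfrac12|Q||a|^2|\eps|e^{2|\beta|}<0.022 .
\]
For all $k\geq0$ we also have
\[
\Bigl|\eps^k\binom dk\Bigr|=\frac1{k!}\prod_{i=0}^{k-1}|1-i\eps|\leq1,\qquad
\Bigl|\eps^{k+1}(d-k)\binom dk\Bigr|=\frac1{k!}\prod_{i=1}^{k}|1-i\eps|
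\leq1+|\eps|.
\]
There are $\binom{2n}n$ pairs $(\tau,v)$ with $n$ edges. Hence \eqref{eq:mu}
converges uniformly, and $\mu=ae^{-\beta}Q(1+R)$ with $R$ analytic and
\[
|R|\leq\tfrac{41}{40}\sum_{n\geq1}\binom{2n}n(0.022)^n<0.05 .
\]
It follows that $|\mu-a|\leq\frac54(1.05\,e^{0.053}-1)<\frac14$. The estimates
are strict, so they persist for $\eps$ in a disc of radius slightly larger than
$\frac1{40}$. By Rouch\'e's theorem, $\mu-1$ has exactly one zero $a(\eps)$ in
$|a-1|<\frac14$. It is simple, so it is analytic in $\eps$ on that disc; write
$a(\eps)=\sum_k\alpha_k(u)\eps^k$. For an integer $d\geq40$ the zero $a(1/d)$ is
real, by uniqueness, and $a(1/d)/d\in(0,\beta_1)$. Therefore
$a(1/d)/d=\beta_\crit$.
\end{proof}

\section{Monotonicity above the transition}

In this section $T$ satisfies the assumptions of Theorem~\ref{thm:main}, or those
of Theorem~\ref{thm:irr} with $d_0$ large enough.

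\begin{proposition}\label{prop:large}
Let $g$ be a function of the trace with values in $[0,1]$, such that
$g(\{\rho\})=1$ and $g(V)=0$. Then $\beta\mapsto\EE_\beta g(\Gamma)$ is
real-analytic near every $\beta\geq\beta_1$, and for such $\beta$
\[
\frac{\mathrm d}{\mathrm d\beta}\EE_\beta g(\Gamma)
\leq-\tfrac12d\,e^{-\Delta\beta}.
\]
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:irr}]
If $f$ is increasing and not constant, Proposition~\ref{prop:large} applies to
$g=(f(V)-f)/(f(V)-f(\{\rho\}))$. Together with Proposition~\ref{prop:small}, this
shows that $\Gamma$ is stochastically increasing on $(0,\infty)$. The trace takes
values in a countable partially ordered set. On such a set, by Strassen's theorem
\cite{Str}, stochastic domination is equivalent to the existence of an ordered
coupling. This proves Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:irr}. Parts
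(b) and (c) follow from Proposition~\ref{prop:crit}, and from
Proposition~\ref{prop:large} with $g$ the indicator that $\Gamma$ is finite.
\end{proof}

\subsection{Weights of finite loops}

A finite loop $\gamma$ through $(\rho,0)$ is determined by the set of links that
it uses. Let $K$ be their number, and let $I_x$ be the set of heights that
$\gamma$ visits at the vertex $x$. We write
\[
|\gamma|=\sum_{x\in V}|I_x|,\qquad
H=\Bigl|\bigcup_{x\in V}I_x\Bigr|,\qquad
\Lambda=\sum_{xy\in E}|I_x\cup I_y| .
\]
Counting each edge at its parent vertex gives
\begin{equation}\label{eq:Lambda}
\Lambda\geq d|\gamma| .
\end{equation}

Let $\mathrm d\gamma$ be the measure on finite loops given by summing over the
edges and types of the unordered links, with a factor $u$ for each cross and
$1-u$ for each double bar, and integrating over their heights. The loop without
links has mass one. The loop of $(\rho,0)$ equals $\gamma$ exactly when the links
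of $\gamma$ are present and no other link touches $\gamma$. By the Mecke formula
for Poisson processes, its law on the event that it is finite is therefore
$e^{-\Lambda}\dd\gamma$. Rescaling heights by $t>0$, we get
\begin{equation}\label{eq:scale}
\EE_{t\beta}\,g(\Gamma)=\int g\,t^Ke^{-t\Lambda}\dd\gamma ,
\end{equation}
where the integral is over loops in $V\times\RR/\beta\ZZ$ and $g$ is evaluated
at their traces. The same definitions make sense for closed loops in
$V\times\RR$, and we then write $\int_\infty$ for the integral.

\begin{lemma}\label{lem:est}
For $\beta\geq\beta_1$ the following hold.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\int_\infty e^{\Delta H-\Lambda}\dd\gamma\leq0.07$.
\item $\int_{\{H=\beta\}}e^{K-2\Lambda}\dd\gamma\leq e^{-\Delta\beta}$.
\item $\int e^{K-(2-\delta)\Lambda}\dd\gamma<\infty$ for some $\delta\in(0,1)$.
\end{enumerate}
\end{lemma}

We first deduce the proposition from this lemma.

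\begin{proof}[Proof of Proposition~\ref{prop:large}]
The set of $(a,b)\in\RR^2$ for which
$\int e^{aK+b\Lambda}e^{-\Lambda}\dd\gamma<\infty$ is convex. It contains
$(1,\delta-1)$ by Lemma~\ref{lem:est}(c). It also contains $(-s,1-e^{-s})$ for
every $s>0$, since by \eqref{eq:scale} the corresponding integral is a
probability. For small $s$, both coordinates of
\[
(1+\delta)s\,(1,\delta-1)+(-s,1-e^{-s})
=\bigl(\delta s,\ \delta^2s+O(s^2)\bigr)
\]
are positive. Hence $K+\Lambda$ has an exponential moment under
$e^{-\Lambda}\dd\gamma$. So \eqref{eq:scale} is analytic near $t=1$, as is its
restriction to $\{H=\beta\}$, and we may differentiate under the integral.

Write $\EE_\beta g(\Gamma)=G_1(\beta)+G_2(\beta)$, where $G_1$ is the
contribution of the loops with $H<\beta$ and $G_2$ that of the loops with
$H=\beta$. Rescaling preserves this distinction, so
\[
\beta G_2'(\beta)=\int_{\{H=\beta\}}g\,(K-\Lambda)e^{-\Lambda}\dd\gamma .
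\]
If $\rho$ has $k$ children, the loop without links contributes
$-k\beta e^{-k\beta}\leq-d\beta e^{-\Delta\beta}$. For the other loops we use
$g\,(K-\Lambda)\leq e^{K-\Lambda-1}$. Lemma~\ref{lem:est}(b) gives
\begin{equation}\label{eq:G2}
G_2'(\beta)\leq\Bigl(-d+\frac1{e\beta}\Bigr)e^{-\Delta\beta}
\leq-0.85\,d\,e^{-\Delta\beta}.
\end{equation}

The heights visited by a loop with $H<\beta$ form a proper arc of the circle. The
loop thus lifts uniquely to a loop through $(\rho,0)$ in $V\times\RR$, with the
same weight. Hence
\[
G_1(\beta)=\int_\infty g\,\mathbf 1\{H<\beta\}\,e^{-\Lambda}\dd\gamma ,
\]
and $\beta$ now appears only in the indicator. Let
$\nu(B)=\int_\infty\mathbf 1\{H\in B\}e^{-\Lambda}\dd\gamma$. For $h>0$ and
$B=[\beta,\beta+h)$ we have $G_1(\beta+h)-G_1(\beta)\leq\nu(B)$.

The top of a closed loop in $V\times\RR$ is a double bar, which the loop uses
once. Raising this bar by $v\geq0$ is an injective map that preserves
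$\mathrm d\gamma$. It increases $H$ by $v$ and $\Lambda$ by at most
$(2\Delta+1)v$. Thus $\nu(B+v)\geq e^{-(2\Delta+1)v}\nu(B)$, and
Lemma~\ref{lem:est}(a) yields
\[
0.07\geq\sum_{j\geq0}e^{\Delta(\beta+jh)}\nu(B+jh)
\geq\nu(B)e^{\Delta\beta}\sum_{j\geq0}e^{-(\Delta+1)jh}
\geq\frac{\nu(B)e^{\Delta\beta}}{(\Delta+1)h}.
\]
So $G_1'(\beta)\leq0.07(\Delta+1)e^{-\Delta\beta}\leq0.11\,d\,e^{-\Delta\beta}$.
Adding \eqref{eq:G2} completes the proof.
\end{proof}

\subsection{Decomposition into simple loops}

A loop uses each of its links once or twice. Call a finite loop $\eta$
\emph{simple} if it uses each of its links once; a full circle without links is
simple. Its total vertical displacement is a multiple of $\beta$. We call $\eta$
\emph{flat} if this displacement is zero, and \emph{winding} otherwise. In
$V\times\RR$ all simple loops are flat.

Let $\gamma$ be a finite loop, and delete the links that it uses twice. At such
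a link, $\gamma$ covers both sides of both endpoints. So after the deletion, the
set covered by $\gamma$ is a disjoint union of simple loops, which we call the
\emph{pieces} of $\gamma$. Every remaining link belongs to exactly one piece, and
the deleted links join the pieces into a connected graph. Let $n(\gamma)$ be the
number of winding pieces. A flat loop passes at least twice through almost every
height that it visits, so
\begin{equation}\label{eq:flat}
|\gamma|\geq2H\quad\text{if }n(\gamma)=0 .
\end{equation}

For $z\geq1$ and $\kappa>0$ define
\[
F=\sup_{(x,t)}\int_{\eta\ni(x,t),\ \text{flat}}
z^{K(\eta)}e^{-\kappa|\eta|}\dd\eta,\qquad
W=\sup_{(x,t)}\int_{\eta\ni(x,t),\ \text{winding}}
z^{K(\eta)}e^{-\kappa|\eta|}\dd\eta,
\]
where the integrals are over simple loops.

\begin{lemma}\label{lem:tree}
Let $\chi\geq0$ and $M>0$ satisfy $F+\chi W\leq M$. Then, with $0^0=1$,
\[
\int z^K\chi^{n(\gamma)}
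\exp\Bigl(zH-\bigl(\kappa+z+(\Delta+1)zM\bigr)|\gamma|\Bigr)\dd\gamma\leq M .
\]
The same holds in $V\times\RR$, where $W=0$.
\end{lemma}

\begin{proof}
The links used twice lie in the set $\{(xy,t):t\in I_x\cap I_y\}$, which is
determined by the pieces. At each visited height the occupied vertices span a
non-empty forest, which has fewer edges than vertices. So this set has measure at
most $|\gamma|-H$.

Among the links used twice, select a spanning tree of the pieces. Fix the pieces
and the selected links, and integrate over the other links with no constraint
except that they lie in the above set. This gives a factor of at most
$e^{z(|\gamma|-H)}$. The integral in the lemma is therefore at most the total
weight of the finite trees of simple loops joined by links, rooted at a loop
through $(\rho,0)$. Here a joining link has weight $z$, and a simple loop $\eta$
has weight
\[
z^{K(\eta)}\chi^{n(\eta)}e^{-(\kappa+(\Delta+1)zM)|\eta|}.
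\]
We drop the requirement that different simple loops be disjoint.

Let $M_i$ be the supremum over base points of the weight of such trees with at
most $i$ generations, so that $M_0=0$. The links that join a loop $\eta$ to its
children form an unordered subset of a set of measure at most $(\Delta+1)|\eta|$,
and each of them is the base of a smaller tree. Summing over them gives a factor
of at most $e^{(\Delta+1)zM_i|\eta|}$. Hence $M_i\leq M$ implies
$M_{i+1}\leq F+\chi W\leq M$, and the claim follows by letting $i\to\infty$.
\end{proof}

The next bounds are uniform in $u$. The expressions in their proof will be
familiar from spin-wave theory.

\begin{lemma}\label{lem:walk}
Suppose that $r=2z\sqrt\Delta/\kappa<1$. Put $L=(1-r^2)^{-1/2}$ and
$c=\frac{\Delta+1}{4\Delta}$. Then $F\leq\frac c2(L-1)$, both on the circle and
on the line, and
\[
W\leq\frac{1-c}{e^{\kappa\beta}-1}
+\frac{cL}2\Bigl(\frac1{e^{(1-r)\kappa\beta}-1}
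+\frac1{e^{\kappa\beta/L}-1}\Bigr).
\]
\end{lemma}

\begin{proof}
Follow a simple loop with $j$ links upwards from $(x,t)$. It is described by a
closed walk of $j$ steps in $T$, by the types of the links, with an even number
of double bars, and by the durations $t_0,\dots,t_j$ of its vertical segments.
Since the links are distinct, their heights are obtained from $t_0,\dots,t_{j-1}$
by a change of variables with unit Jacobian. The last duration is fixed by the
total displacement $h\in\beta\ZZ$. Dropping the constraint that the path avoids
itself, we find
\begin{equation}\label{eq:FW}
F\leq\sum_{j\geq0}N_jz^j\varphi_j(0),\qquad
W\leq\sum_{j\geq0}N_jz^j\sum_{k\neq0}\varphi_j(k\beta).
\end{equation}
Here $N_j$ is the maximal number of closed walks of $j$ steps from a vertex. The
function $\varphi_j$ is a sum over the admissible sequences of types, weighted by
their probabilities, of convolutions of $j+1$ factors. The factor is
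$e^{-\kappa|h|}\mathbf 1\{h>0\}$ for an upward segment and
$e^{-\kappa|h|}\mathbf 1\{h<0\}$ for a downward one. In particular
$\varphi_0(0)=0$, and for $j\geq1$ the function $\varphi_j$ is continuous and
bounded by $\kappa^{-j}$.

For real $s$ with $|s|<\kappa$ let $\Phi_s=\sum_js^j\varphi_j$, and put
\[
A=\kappa-su,\qquad B=s(1-u),\qquad\lambda=\sqrt{A^2-B^2}.
\]
Summing a geometric series of $2\times2$ matrices indexed by the two directions,
we get
\[
\int_\RR e^{-i\omega h}\Phi_s(h)\dd h
=\left[\begin{pmatrix}A+i\omega&-B\\-B&A-i\omega\end{pmatrix}^{-1}\right]_{11}
=\frac{A-i\omega}{\lambda^2+\omega^2}.
\]
Thus $\Phi_s(h)=\frac12(A/\lambda+\operatorname{sgn}h)e^{-\lambda|h|}$ for
$h\neq0$. As $\Phi_s$ is left-continuous at $0$,
\begin{equation}\label{eq:Phi}
\Phi_s(0)=\frac12\Bigl(\frac A\lambda-1\Bigr),\qquad
\sum_{k\neq0}\Phi_s(k\beta)=\frac{A/\lambda}{e^{\lambda\beta}-1}.
\end{equation}

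The adjacency operator of $T$ has norm at most $2\sqrt\Delta$. To see this, sum
$2|f_xf_y|\leq f_x^2/\sqrt\Delta+\sqrt\Delta f_y^2$ over the edges, with $x$ the
parent of $y$. Hence $N_j\leq(\Delta+1)(2\sqrt\Delta)^{j-2}=c(2\sqrt\Delta)^j$
for even $j\geq2$. Also $N_0=1$, and $N_j=0$ for odd $j$. Therefore
\[
\sum_{j\geq0}N_jz^j\varphi_j
\leq(1-c)\Phi_0+\tfrac c2\bigl(\Phi_{r\kappa}+\Phi_{-r\kappa}\bigr).
\]
For $s=0$ we have $\lambda=A=\kappa$. For $s=\pm r\kappa$ we have $|B|\leq rA$,
so $A/\lambda\leq L$. Finally, $\lambda\geq A-B=(1-r)\kappa$ for $s=r\kappa$, and
$\lambda\geq A/L\geq\kappa/L$ for $s=-r\kappa$. The lemma now follows from
\eqref{eq:FW} and \eqref{eq:Phi}.
\end{proof}

\subsection{Proof of the estimates}

\begin{proof}[Proof of Lemma~\ref{lem:est} for the $d$-ary tree]
Here $\Delta=d\geq40$, so $\frac14<c\leq\frac{41}{160}$. We apply
Lemma~\ref{lem:tree} three times, with the parameters in the following table.
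Since $r$ and $c$ decrease with $d$, the upper bounds on $r$, $L$ and $F$ need
only be checked at $d=40$.
\[
\begin{array}{c|cc|ccc|c}
 &z&\kappa&r&L&F&M\\\hline
\text{(i)}&1&0.415\,d&0.7620&1.5443&0.0698&0.07\\
\text{(ii)}&e&1.3\,d&0.6613&1.3332&0.0427&0.045\\
\text{(iii)}&e&1.8\,d&0.4776&1.1383&0.0178&0.045
\end{array}
\]

In case (i) we work in $V\times\RR$. We have
$\kappa+1+(d+1)M\leq\frac12(d+1)$. By \eqref{eq:Lambda} and \eqref{eq:flat},
$dH-\Lambda\leq H-\frac12(d+1)|\gamma|$. So Lemma~\ref{lem:tree} gives (a).

In the other two cases we have
\begin{equation}\label{eq:slack}
z+(d+1)zM=e+0.045\,e(d+1)<0.2\,d .
\end{equation}
In case (ii) take $\chi=0$. Lemma~\ref{lem:tree} gives
$\int_{\{n=0\}}e^{K-1.5d|\gamma|}\dd\gamma\leq0.045$. If $n(\gamma)=0$ and
$H=\beta$, then $2\Lambda\geq1.5\,d|\gamma|+d\beta$ by \eqref{eq:Lambda} and
\eqref{eq:flat}. Hence
\begin{equation}\label{eq:b1}
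\int_{\{n=0,\ H=\beta\}}e^{K-2\Lambda}\dd\gamma\leq0.045\,e^{-d\beta}.
\end{equation}

In case (iii) take $\chi=e^{(d-e)(\beta-\beta_1)}\geq1$. The three rates in the
bound on $W$ are at least $(1-r)\kappa=1.8\,d-2e\sqrt d$, which exceeds $d-e$ for
$d\geq40$. For any $\lambda\geq d-e$ we have
$\chi/(e^{\lambda\beta}-1)\leq1/(e^{\lambda\beta_1}-1)$. Since
$\kappa\beta_1=4.5$, this gives
\[
\chi W\leq\frac{0.75}{e^{4.5}-1}
+0.146\Bigl(\frac1{e^{2.35}-1}+\frac1{e^{3.95}-1}\Bigr)<0.027 .
\]
So $F+\chi W\leq M$. By Lemma~\ref{lem:tree}, \eqref{eq:Lambda} and the strict
inequality in \eqref{eq:slack}, there is $\delta\in(0,1)$ such that
\[
\int\chi^{n(\gamma)}e^{K+eH-(2-\delta)\Lambda}\dd\gamma\leq0.045 .
\]
This proves (c). Loops with $n(\gamma)\geq1$ have $H=\beta$, so it also gives
\[
\int_{\{n\geq1\}}e^{K-2\Lambda}\dd\gamma\leq0.045\,\chi^{-1}e^{-e\beta}
\leq0.045\,e^{5/2}e^{-d\beta}<0.55\,e^{-d\beta}.
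\]
Adding \eqref{eq:b1} proves (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est} for $\Delta=\frac32d$ and large $d$]
We take $M=0.02$ in all three cases. If $z$ and $\kappa/d$ are fixed, then
$r\to0$ and $F\to0$ as $d\to\infty$, uniformly in $u$, $\beta$ and the tree.

First take $z=1$ and $\kappa=d/5$. For large $d$ we have
$\kappa+1+(\Delta+1)M\leq d/4$. In $V\times\RR$ we have
$\Delta H-\Lambda\leq-d|\gamma|/4$, and (a) follows.

Next take $z=e$, so that $z+(\Delta+1)zM<0.2\,d$ for large $d$. With $\kappa=d$
and $\chi=0$ we get $\int_{\{n=0\}}e^{K-1.25d|\gamma|}\dd\gamma\leq M$. If
$n(\gamma)=0$ and $H=\beta$, then $2\Lambda\geq1.25\,d|\gamma|+\Delta\beta$. So
these loops contribute at most $Me^{-\Delta\beta}$ to (b).

Finally take $z=e$, $\kappa=1.8\,d$ and $\chi=e^{\Delta(\beta-\beta_1)}$. For
large $d$ we have $(1-r)\kappa\geq\Delta$, and hence
$F+\chi W\leq(e^{4.5}-1)^{-1}+o(1)\leq M$ for all $\beta\geq\beta_1$. As before
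this gives (c), and it shows that the loops with $n(\gamma)\geq1$ contribute at
most $M/\chi=Me^{15/4}e^{-\Delta\beta}$ to (b). Since $M(1+e^{15/4})<1$, the
proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
M.~Aizenman and B.~Nachtergaele,
\emph{Geometric aspects of quantum spin states},
Comm. Math. Phys. \textbf{164} (1994), 17--63.

\bibitem{Ang}
O.~Angel,
\emph{Random infinite permutations and the cyclic time random walk},
Discrete Math. Theor. Comput. Sci. Proc. \textbf{AC} (2003), 9--16.

\bibitem{BELR}
V.~Betz, J.~Ehlert, B.~Lees and L.~Roth,
\emph{Sharp phase transition for random loop models on trees},
Electron. J. Probab. \textbf{26} (2021), 1--26.

\bibitem{BU}
J.~E.~Bj\"ornberg and D.~Ueltschi,
\emph{Critical parameter of random loop model on trees},
Ann. Appl. Probab. \textbf{28} (2018), 2063--2082.

\bibitem{Ham1}
A.~Hammond,
\emph{Infinite cycles in the random stirring model on trees},
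Bull. Inst. Math. Acad. Sin. \textbf{8} (2013), 85--104.

\bibitem{Ham2}
A.~Hammond,
\emph{Sharp phase transition in the random stirring model on trees},
Probab. Theory Related Fields \textbf{161} (2015), 429--448.

\bibitem{HH}
A.~Hammond and M.~Hegde,
\emph{Critical point for infinite cycles in a random loop model on trees},
Ann. Appl. Probab. \textbf{29} (2019), 2067--2088.

\bibitem{Har}
T.~E.~Harris,
\emph{Nearest-neighbor Markov interaction processes on multidimensional
lattices},
Adv. Math. \textbf{9} (1972), 66--89.

\bibitem{Str}
V.~Strassen,
\emph{The existence of probability measures with given marginals},
Ann. Math. Statist. \textbf{36} (1965), 423--439.

\bibitem{Toth}
B.~T\'oth,
\emph{Improved lower bound on the thermodynamic pressure of the spin $1/2$
Heisenberg ferromagnet},
Lett. Math. Phys. \textbf{28} (1993), 75--84.

\bibitem{Uel2}
D.~Ueltschi,
\emph{Cluster expansions and correlation functions},
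Mosc. Math. J. \textbf{4} (2004), 511--522.

\bibitem{Uel}
D.~Ueltschi,
\emph{Random loop representations for quantum spin systems},
J. Math. Phys. \textbf{54} (2013), 083301.

\end{thebibliography}

\end{document}
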